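\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newenvironment{theoremproof}[1]
  {\begin{proof}[\textbf{\textit{Proof of Theorem~\ref{#1}}}]}{\end{proof}}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\U}{\mathcal U}
\newcommand{\Pow}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\MM}{\mathbb M}
\newcommand{\Sol}{\mathbb S}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dom}{\operatorname{dom}}
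\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\pW}{\textup{(W)}}
\newcommand{\pR}{\textup{(R)}}
\newcommand{\pG}{\textup{(G)}}

\title{Almost-normality and normality of Isbell--Mr\'owka spaces\\
and separable Moore spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that it is consistent that every almost-normal separable Moore space
is normal. It follows that $\ZFC$ does not decide whether there is an
almost-normal almost disjoint family which is not normal. This settles a
problem of Garc\'ia-Balan and Szeptycki and answers a question of Corral.
In our model $\mathfrak p=\omega_2$, the continuum can be arbitrarily large,
and every regular, separable, first countable, almost-normal space has extent
at most $\omega_1$. The main tool is a reflection theorem for separation by
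countably many sets. In the other direction, we construct an almost-normal
family which is not normal from $\mathfrak d=\omega_1$.
\end{abstract}

\section{Introduction}

Separation properties of separable Moore spaces are governed to a large extent
by special sets of reals. Recall that a set of reals is a \emph{$Q$-set} if all
its subsets are relatively $F_\sigma$, and a \emph{$\sigma$-set} if all its
relatively $G_\delta$ subsets are relatively $F_\sigma$. A non-metrizable
separable normal Moore space exists exactly when an uncountable $Q$-set does
\cite{Heath}. This paper concerns the following weakening of normality, due to
Singal and Arya \cite{SingalArya}.

\begin{definition}
A space $Y$ is \emph{almost-normal} if, for every open $V\subseteq Y$ and every
closed $K\subseteq Y$ disjoint from $\cl V$, the sets $\cl V$ and $K$ have
disjoint open neighborhoods.
\end{definition}

The standard test spaces are the Isbell--Mr\'owka spaces. Let $\A$ be an almost
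disjoint family of infinite subsets of $\omega$. The space $\Psi(\A)$ has
underlying set $\omega\cup\A$, the points of $\omega$ are isolated, and the sets
$\{a\}\cup(a\setminus n)$ form a local base at $a\in\A$. It is a separable Moore
space in which $\A$ is closed and discrete. We call $\A$ normal, or
almost-normal, when $\Psi(\A)$ is.

Garc\'ia-Balan and Szeptycki \cite{GBS} studied the implications
\[
 \text{normal}\Rightarrow\text{almost-normal}\Rightarrow\text{quasi-normal}
 \Rightarrow\text{partly-normal}\Rightarrow\text{mildly normal}
\]
for these spaces. By their work and that of Corral \cite{Corral}, none of the
last three can be reversed, provably in $\ZFC$. About the first, they asked
whether there is an almost-normal almost disjoint family which is not normal.

Several consistent examples are known. Rodrigues and Ronchim forced one
\cite{RR}, and Corral built one from $\CH$ \cite{Corral}. Rodrigues, Ronchim and
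Szeptycki \cite{RRS} showed that the family of branches determined by
$X\subseteq2^\omega$ is almost-normal exactly when $X$ is a $\sigma$-set, while
it is normal exactly when $X$ is a $Q$-set. So any $\sigma$-set of size
$\mathfrak c$ gives an example, and such sets exist under Martin's Axiom.
Recently, Corral, Rodrigues and Ronchim \cite{CRR} obtained a maximal example
from $\CH$, and proved that the existence of maximal examples is independent of
$\ZFC$.

These results leave open whether some example exists in $\ZFC$. Corral asked
this explicitly, together with the question of whether $\ZFC$ yields an
almost-normal family of size $\mathfrak c$
\cite[Question~3 of the arXiv version]{Corral}. Miller's model without
uncountable $\sigma$-sets \cite{Miller79} rules out examples made of branches,
but this does not cover arbitrary almost disjoint families. We answer both
questions negatively, through a result about all separable Moore spaces.
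Throughout the paper, spaces are regular and $T_1$.

\begin{theorem}\label{thm:main}
Assume $\GCH$ and let $\lambda>\omega_2$ be regular. There is a ccc forcing
extension in which $\mathfrak p=\mathfrak b=\omega_2$, $\mathfrak c=\lambda$, and
the following hold.
\begin{enumerate}[label=(\arabic*)]
\item Every closed discrete subset of a separable, first countable,
almost-normal space has cardinality at most $\omega_1$.
\item Every almost-normal separable Moore space is normal.
\end{enumerate}
In particular, every almost-normal almost disjoint family is normal and has
cardinality at most $\omega_1$.
\end{theorem}

The equivalence in (2) is not vacuous: the model contains uncountable $Q$-sets,
and hence non-metrizable separable normal Moore spaces. Also, (1) does not come
from counting as in Jones' Lemma, since $2^{\omega_2}=\mathfrak c$ in the model.

Our second result gives a new source of examples. It applies, for instance, in
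the Sacks and random models.

\begin{theorem}\label{thm:d}
If $\mathfrak d=\omega_1$, then there is an almost-normal almost disjoint family
which is not normal.
\end{theorem}

Hence the existence of an almost-normal Isbell--Mr\'owka space which is not
normal is independent of $\ZFC$.

The proof of Theorem~\ref{thm:main} runs as follows. Suppose that an
almost-normal space has a closed discrete subset $A$ of size $\omega_2$. Almost
disjoint forcing ensures that the subsets of $A$ which can be separated from
their complements form a $\sigma$-algebra containing all sets of size at most
$\omega_1$. A reflection theorem then shows that countably many members of this
algebra distinguish all points of $A$. This reduces the problem to one about
sets of reals, where a generic $G_\delta$ set gives a contradiction.

The reflection theorem is the main new ingredient. The two forcing notions that
we iterate are Solovay's almost disjoint forcing \cite{MartinSolovay} and a
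version of Miller's generic $G_\delta$ \cite{Miller79}. Lemma~\ref{lem:create}
is a variant of \cite[Theorem~6.2]{MillerBook}. The compactness argument in
Lemma~\ref{lem:preserve} follows Miller's treatment of eventually different
reals \cite{Miller81}. The device of prescribing the stems of an iteration and
taking ultrafilter limits has been used for other purposes, for example in
\cite{GMS}.

\medskip
The contents of the remaining sections are as follows.
\begin{itemize}[leftmargin=\parindent]
\item Section~\ref{sec:prelim}: we fix notation and state three combinatorial
principles, \pW, \pR{} and \pG.
\item Section~\ref{sec:topology}: we derive the topological conclusions of
Theorem~\ref{thm:main} from these principles.
\item Section~\ref{sec:iteration}: we define the forcing and verify \pW.
\item Section~\ref{sec:gdelta}: we verify \pG.
\item Section~\ref{sec:reflection}: we verify the reflection principle \pR{} and
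complete the proof of Theorem~\ref{thm:main}.
\item Section~\ref{sec:d}: we prove Theorem~\ref{thm:d} and deduce the
independence result.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We follow \cite{Kunen} for forcing and \cite{Blass} for the cardinals
$\mathfrak p$, $\mathfrak b$ and $\mathfrak d$. We say that $a$ is
\emph{almost contained} in $b$, and write $a\subseteq^*b$, if $a\setminus b$ is
finite. Subsets of $\omega$ are identified with their characteristic functions.
Thus $\Pow(\omega)^\omega$, with the product topology, is homeomorphic to
$2^\omega$. The only facts about Moore spaces that we need are that they are
first countable and have $\sigma$-discrete networks \cite{Gruenhage}.

Let $\A$ be almost disjoint and $\B,\C\subseteq\A$. A set $D$ \emph{separates
$\B$ from $\C$} if it almost contains each member of $\B$ and has finite
intersection with each member of $\C$. Disjoint countable subfamilies can always
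be separated (see \cite[Section~2]{CRR}). If $\A$ is normal, then every
$\B\subseteq\A$ can be separated from $\A\setminus\B$. Write
$\A_C=\{a\in\A:|a\cap C|=\omega\}$.

\begin{proposition}[{\cite[Theorem~3.6]{RR}, \cite[Proposition~2.3]{Corral}}]
\label{prop:criterion}
An almost disjoint family $\A$ is almost-normal if and only if, for every
$C\subseteq\omega$, some set separates $\A_C$ from $\A\setminus\A_C$.
\end{proposition}

For general first countable spaces, we replace a member of $\A$ by the trace of
a local base on a countable dense set. This leads to the following notion.

\begin{definition}
Let $u,v\in\Pow(\omega)^\omega$. A set $D\subseteq\omega$ \emph{separates $u$
from $v$} if there is $n$ such that $u(n)\subseteq D$ and
$v(n)\cap D=\emptyset$. A set $X\subseteq\Pow(\omega)^\omega$ is \emph{countably
separated} if there is a countable $\mathcal D\subseteq\Pow(\omega)$ such that,
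for all distinct $u,v\in X$, some member of $\mathcal D$ separates $u$ from $v$.
\end{definition}

Our model will satisfy the next three statements.

\begin{itemize}[leftmargin=2.5em]
\item[\pW] Let $\B,\C\subseteq\Pow(\omega)$ with $|\B|\leq\omega_1$ and
$|\C|\leq\omega_2$. Suppose that no member of $\C$ is almost contained in a
union of finitely many members of $\B$. Then some $C\subseteq\omega$ has finite
intersection with every member of $\B$ and infinite intersection with every
member of $\C$.

\item[\pR] A set $X\subseteq\Pow(\omega)^\omega$ is countably separated whenever
all its subsets of cardinality at most $\omega_1$ are.

\item[\pG] If $X\subseteq2^\omega$ has cardinality $\omega_2$ and
$\theta:X\to2^\omega$ is injective, then there is a $G_\delta$ set
$B\subseteq2^\omega$ such that $\theta^{-1}[B]$ is not $F_\sigma$ in $X$.
\end{itemize}

The map $\theta$ in \pG{} is not assumed to be continuous.

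\begin{lemma}\label{lem:cardinals}
Assume \pW{} and \pG. Then $\mathfrak p=\mathfrak b=\omega_2$. Moreover, the
$\sigma$-sets and the $Q$-sets in $2^\omega$ are both exactly the sets of
cardinality at most $\omega_1$.
\end{lemma}

\begin{proof}
Apply \pW{} with $\C=\{\omega\}$ and with $\B$ the set of complements of the
members of a centered family. This gives $\mathfrak p>\omega_1$, so every set of
size at most $\omega_1$ is a $Q$-set. By \pG{} with $\theta$ the inclusion map,
no set of size $\omega_2$ is a $\sigma$-set, and therefore no larger set is.
Since $\mathfrak p\leq\mathfrak b$ and sets of size less than $\mathfrak b$ are
$\sigma$-sets \cite[Theorem~9.1]{vanDouwen}, we get
$\mathfrak p=\mathfrak b=\omega_2$.
\end{proof}

\section{Almost-normal spaces under \pW, \pR{} and \pG}\label{sec:topology}

In this section, $Y$ is a separable first countable space. Fix a dense set
$\{d_m:m\in\omega\}$ and, for every $x\in Y$, a decreasing open local base
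$(U_n(x))_{n\in\omega}$. We begin by translating \pW{} into topological terms.

\begin{lemma}\label{lem:open-set}
Assume \pW. Let $K\subseteq Y$ be closed and let $H\subseteq Y$ have cardinality
at most $\omega_2$. Suppose that $K$ is covered by a family $\mathcal W$ of at
most $\omega_1$ open sets whose closures are disjoint from $H$. Then there is an
open set $V$ such that $H\subseteq\cl V$ and $K\cap\cl V=\emptyset$.
\end{lemma}

\begin{proof}
We may assume that $H\neq\emptyset$. Let $(B_m)_{m\in\omega}$ list the sets
$U_n(d_k)$ whose closures miss $K$, each of them infinitely often. By
regularity, every nonempty open subset of $Y\setminus K$ contains some $B_m$.
For $W\in\mathcal W$, $x\in H$ and $n\in\omega$, put
\[
 Z_W=\{m:B_m\cap W\neq\emptyset\}\qquad\text{and}\qquad
 T_{x,n}=\{m:B_m\subseteq U_n(x)\}.
\]
Given $W_1,\dots,W_l\in\mathcal W$, the open set
$U_n(x)\setminus(K\cup\cl W_1\cup\dots\cup\cl W_l)$ contains $x$, so it contains
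$B_m$ for infinitely many $m$. Hence $T_{x,n}$ is not almost contained in
$Z_{W_1}\cup\dots\cup Z_{W_l}$.

By \pW, some $C\subseteq\omega$ has finite intersection with every $Z_W$ and
meets every $T_{x,n}$. Let $V=\bigcup_{m\in C}B_m$. Then $H\subseteq\cl V$. If
$y\in K$, choose $W\in\mathcal W$ containing $y$. The set
$W\setminus\bigcup\{\cl B_m:m\in C\cap Z_W\}$ is a neighborhood of $y$ which
misses $V$.
\end{proof}

For a closed discrete $A\subseteq Y$, let
\[
 \mathfrak S(A)=\{S\subseteq A:S\text{ and }A\setminus S
 \text{ have disjoint open neighborhoods in }Y\}.
\]

\begin{lemma}\label{lem:algebra}
Assume \pW. Let $Y$ be almost-normal and let $A\subseteq Y$ be closed and
discrete, with $|A|\leq\omega_2$. Then:
\begin{enumerate}[label=(\roman*)]
\item $A\cap\cl V\in\mathfrak S(A)$ for every open $V$;
\item $\mathfrak S(A)$ is closed under complements and under unions of at most
$\omega_1$ sets;
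\item every subset of $A$ of cardinality at most $\omega_1$ belongs to
$\mathfrak S(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every subset of $A$ is closed in $Y$. For (i), apply almost-normality to $\cl V$
and $A\setminus\cl V$.

Closure under complements is clear. Let $S_\xi\in\mathfrak S(A)$ for
$\xi<\omega_1$, and choose open sets $W_\xi\supseteq S_\xi$ with
$A\cap\cl W_\xi=S_\xi$. Apply Lemma~\ref{lem:open-set} to $K=\bigcup_\xi S_\xi$
and $H=A\setminus K$. It gives an open $V$ with $A\cap\cl V=H$. By (i), $H$ and
hence $K$ belong to $\mathfrak S(A)$. This proves (ii).

Singletons belong to $\mathfrak S(A)$ by regularity, so (iii) follows from (ii).
\end{proof}

\begin{proposition}\label{prop:extent}
Assume \pW, \pR{} and \pG. If $Y$ is almost-normal, then every closed discrete
subset of $Y$ has cardinality at most $\omega_1$.
\end{proposition}

\begin{proof}
Otherwise, fix a closed discrete $A\subseteq Y$ of size $\omega_2$. For $x\in A$,
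define $\hat x\in\Pow(\omega)^\omega$ by
\[
 \hat x(n)=\{m:d_m\in U_n(x)\}.
\]
The sets $\hat x(n)$ are nonempty and decrease with $n$. The map
$x\mapsto\hat x$ is injective because $Y$ is Hausdorff. Let
$X=\{\hat x:x\in A\}$.

For $S\in\mathfrak S(A)$, choose disjoint open sets $W\supseteq S$ and
$W'\supseteq A\setminus S$, and put $D_S=\{m:d_m\in W\}$. For every $x\in A$ and
all sufficiently large $n$,
\begin{equation}\label{eq:DS}
 \hat x(n)\subseteq D_S\ \text{ if }x\in S,\qquad
 \hat x(n)\cap D_S=\emptyset\ \text{ if }x\notin S.
\end{equation}
It follows that
\begin{equation}\label{eq:Fsigma}
 \{\hat x:x\in S\}=\bigcup_{n\in\omega}\{u\in X:u(n)\subseteq D_S\}
 \quad\text{is $F_\sigma$ in $X$.}
\end{equation}

Let $A'\subseteq A$ have size at most $\omega_1$, and fix an injection
$e:A'\to2^\omega$. The sets $\{x\in A':e(x)(k)=i\}$, for $k\in\omega$ and $i<2$,
belong to $\mathfrak S(A)$ by Lemma~\ref{lem:algebra}(iii). By \eqref{eq:DS},
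$\{\hat x:x\in A'\}$ is countably separated. So \pR{} gives sets $D_k$
$(k\in\omega)$ witnessing that $X$ is countably separated.

Let $V_k$ be the union of all open sets $U$ with
$\{m:d_m\in U\}\subseteq D_k$, and let $S_k=A\cap\cl V_k$. Then
$S_k\in\mathfrak S(A)$ by Lemma~\ref{lem:algebra}(i). Suppose that
$\hat x(n)\subseteq D_k$ and $\hat y(n)\cap D_k=\emptyset$. Then $x\in V_k$. The
open set $U_n(y)\cap V_k$ contains no $d_m$, so it is empty and $y\notin S_k$.
Therefore the map
\[
 \theta:X\to2^\omega,\qquad\theta(\hat x)(k)=1\iff x\in S_k,
\]
is injective.

By Lemma~\ref{lem:algebra}(ii), $\{x\in A:\theta(\hat x)\in B\}$ belongs to
$\mathfrak S(A)$ for every Borel set $B\subseteq2^\omega$. By \eqref{eq:Fsigma},
every such $\theta^{-1}[B]$ is $F_\sigma$ in $X$. This contradicts \pG.
\end{proof}

\begin{proposition}\label{prop:moore}
Assume \pW, \pR{} and \pG. If $Y$ is almost-normal and has a $\sigma$-discrete
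network, then $Y$ is normal. In particular, every almost-normal separable Moore
space is normal.
\end{proposition}

\begin{proof}
Choosing one point from each member of a discrete family of nonempty sets
produces a closed discrete set. So, by Proposition~\ref{prop:extent}, $Y$ has a
network of size at most $\omega_1$. Hence every subspace of $Y$ has density and
Lindel\"of number at most $\omega_1$.

Let $K_0,K_1\subseteq Y$ be disjoint and closed. Choose a dense $H\subseteq K_0$
of size at most $\omega_1$, and cover $K_1$ by at most $\omega_1$ open sets whose
closures miss $K_0$. Lemma~\ref{lem:open-set} gives an open $V$ such that
$K_0=\cl H\subseteq\cl V$ and $K_1\cap\cl V=\emptyset$. By almost-normality,
$\cl V$ and $K_1$ have disjoint open neighborhoods.
\end{proof}

\section{The forcing iteration}\label{sec:iteration}

We iterate two kinds of forcing. The first is Solovay's.

\begin{definition}
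Let $\bar B=(B_\xi)_{\xi<\omega_1}$ be a sequence of subsets of $\omega$. The
conditions of $\Sol(\bar B)$ are the triples $(n,s,w)$ with $n\in\omega$,
$s\subseteq n$ and $w\in[\omega_1]^{<\omega}$. We call $(n,s)$ the \emph{stem}.
We put $(n',s',w')\leq(n,s,w)$ if $n'\geq n$, $s'\cap n=s$, $w'\supseteq w$, and
$(s'\setminus s)\cap B_\xi=\emptyset$ for all $\xi\in w$.
\end{definition}

The generic set $\bigcup s$ has finite intersection with each $B_\xi$. It has
infinite intersection with every ground model subset of $\omega$ which is not
almost contained in a union of finitely many $B_\xi$.

The second forcing adds a generic $G_\delta$ set.

\begin{definition}
The conditions of $\MM$ are the tuples $p=(n,s,L,O,I)$ such that:
\begin{enumerate}[label=(\roman*)]
\item $n\in\omega$, $s\subseteq2^{<n}$ and $L\subseteq2^n$;
\item $O$ and $I$ are finite subsets of $2^\omega$;
\item $z\restr n\in L$ for $z\in O$, and $z\restr n\notin L$ for $z\in I$.
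\end{enumerate}
We call $\tau^p=(n,s,L)$ the \emph{stem} of $p$, and we write $n^p,s^p,O^p,I^p$
for the other components. We put $q\leq p$ if $n^q\geq n^p$,
$s^q\cap2^{<n^p}=s^p$, $O^q\supseteq O^p$, $I^q\supseteq I^p$, and no member of
$s^q\setminus s^p$ is an initial segment of a member of $O^p$.
\end{definition}

The set $L$ plays no role in the order. It only certifies that $O$ and $I$ are
disjoint. Given $n$, $s$ and any disjoint finite $O,I\subseteq2^\omega$, we can
obtain a condition by increasing $n$ and choosing a suitable $L$, without
changing $s$.

If $g\subseteq\MM$ is generic, the \emph{generic $G_\delta$ set} is
\[
 B=\Bigl\{z\in2^\omega:z\restr k\in\bigcup_{p\in g}s^p
 \text{ for infinitely many }k\Bigr\}.
\]
By density, each ground model real $z$ lies in $O^p\cup I^p$ for some $p\in g$.
If $z\in O^p$ then $z\notin B$, and if $z\in I^p$ then $z\in B$.

In both forcings, finitely many conditions with the same stem have a common
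extension, obtained by taking unions of the remaining components. There are
countably many stems, so both forcings are $\sigma$-centered. We also need the
following fact.

\begin{lemma}\label{lem:amalgam}
Let $p,q,r\in\MM$, where $r\leq q$ and $\tau^p=\tau^q$. Suppose that every member
of $O^p$ agrees below $n^r$ with a member of $O^q$, and every member of $I^p$
agrees below $n^r$ with a member of $I^q$. Then
$(\tau^r,O^r\cup O^p,I^r\cup I^p)$ is a common extension of $r$ and $p$.
\end{lemma}

\begin{proof}
Requirement (iii) for the stem $\tau^r$ depends only on restrictions to $n^r$.
It holds for $O^q$ and $I^q$, hence for $O^p$ and $I^p$. Likewise, a member of
$s^r\setminus s^p$ which is an initial segment of a member of $O^p$ would be an
initial segment of a member of $O^q$, contrary to $r\leq q$.
\end{proof}

Until the end of Section~\ref{sec:reflection}, the ground model $\mathbf V$
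satisfies $\GCH$ and $\lambda>\omega_2$ is regular. Let
$(\PP_\alpha)_{\alpha\leq\lambda}$ be the finite support iteration which forces
with $\MM$, as computed in the current model, at every even stage, and with
$\Sol(\dot{\bar B}^\beta)$ at every odd stage $\beta$. Here
$\dot{\bar B}^\beta=(\dot B^\beta_\xi)_{\xi<\omega_1}$ is a sequence of nice
$\PP_\beta$-names for subsets of $\omega$. As $\lambda^{\omega_1}=\lambda$, the
usual bookkeeping ensures that every $\omega_1$-sequence of nice
$\PP_\lambda$-names for subsets of $\omega$ is used at cofinally many odd stages.

We work with the dense set of conditions whose stems are decided. Thus a
condition $p\in\PP_\alpha$ is a finite partial function on $\alpha$ such that,
for each $\beta\in\dom p$, we have $p\restr\beta\in\PP_\beta$ and:
\begin{itemize}
\item if $\beta$ is odd, then $p(\beta)$ is a ground model triple $(n,s,w)$;
\item if $\beta$ is even, then $p(\beta)=(\tau,O,I)$, where $\tau$ is a ground
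model stem, $O$ and $I$ are finite sets of nice $\PP_\beta$-names for elements
of $2^\omega$, and $p\restr\beta$ forces that this defines a condition in $\MM$.
\end{itemize}
We have $q\leq p$ if $\dom q\supseteq\dom p$ and
$q\restr\beta\Vdash q(\beta)\leq p(\beta)$ for all $\beta\in\dom p$.

The forcing $\PP=\PP_\lambda$ is ccc and has size $\lambda$. In particular, nice
names for reals are countable. Fix a generic filter $G\subseteq\PP$, and let
$G_\alpha=G\cap\PP_\alpha$. In $\mathbf V[G]$ we have
$\mathfrak c=2^{\omega_2}=\lambda$, and every set of at most $\omega_2$ reals
belongs to $\mathbf V[G_\alpha]$ for some $\alpha<\lambda$.

\begin{proposition}\label{prop:W}
\pW{} holds in $\mathbf V[G]$.
\end{proposition}

\begin{proof}
Given $\B$ and $\C$, choose an odd $\beta$ such that
$\C\in\mathbf V[G_\beta]$ and $\bar B^\beta$ enumerates
$\B\cup\{\emptyset\}$. The set added at stage $\beta$ is as required.
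\end{proof}

\section{$G_\delta$ sets which are not $F_\sigma$}\label{sec:gdelta}

For $F\subseteq X\subseteq2^\omega$ with $|X|=\omega_2$, consider the statement
\begin{equation}\label{eq:star}
 \text{every closed }K\subseteq2^\omega\text{ with }|K\cap X|=\omega_2
 \text{ meets }F.\tag{$*$}
\end{equation}
If \eqref{eq:star} holds and $|X\setminus F|=\omega_2$, then $X\setminus F$ is
not $F_\sigma$ in $X$. We show that $\MM$ creates such pairs and that the rest of
the iteration preserves them. The next two lemmas hold over any model of $\ZFC$.

\begin{lemma}\label{lem:create}
Let $X\subseteq2^\omega$ have size $\omega_2$ and let $\theta:X\to2^\omega$ be
injective. In the extension by $\MM$, let $B$ be the generic $G_\delta$ set and
let $F=X\setminus\theta^{-1}[B]$. Then $|X\setminus F|=\omega_2$ and
\eqref{eq:star} holds.
\end{lemma}

\begin{proof}
If $X'\subseteq X$ is a ground model set of size at most $\omega_1$, then densely
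many conditions $p$ have $\theta(x)\in I^p$ for some $x\in X\setminus X'$. By the
ccc, $|X\setminus F|=\omega_2$.

Suppose that $p$ forces that $\dot K$ is closed and $|\dot K\cap X|=\omega_2$.
For each basic clopen set $U$, fix a maximal antichain $\mathcal E_U$ of
conditions deciding whether $\dot K\cap U=\emptyset$. Only countably many reals
occur in $p$ and in the members of these antichains. So there are $q\leq p$ and
$x\in X$ such that $q\Vdash x\in\dot K$ and $z=\theta(x)$ is not one of those
reals. We may assume that $z\in O^q\cup I^q$. If $z\in O^q$, then
$q\Vdash x\in\dot K\cap\dot F$, as desired.

Suppose that $z\in I^q$. Let $q'$ be obtained from $q$ by moving $z$ from $I$ to
$O$, adjusting $n$ and $L$ but not $s$. Then $q'\leq p$ and
$q'\Vdash x\in\dot F$. We claim that $q'\Vdash x\in\dot K$. If not, there are a
basic neighborhood $U$ of $x$, a condition $r\in\mathcal E_U$ forcing
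$\dot K\cap U=\emptyset$, and a common extension $t$ of $q'$ and $r$. Let $t'$ be
obtained from $t$ by moving $z$ back from $O$ to $I$ in the same way. Then
$t'\leq q$. Also $t'\leq r$, because $z$ does not occur in $r$. This is
impossible, since $q\Vdash x\in\dot K$.
\end{proof}

\begin{lemma}\label{lem:preserve}
If $F\subseteq X$ satisfy \eqref{eq:star}, then they still do after forcing with
$\Sol(\bar B)$ or with $\MM$.
\end{lemma}

\begin{proof}
Let $p$ force that $\dot K$ is closed and $|\dot K\cap X|=\omega_2$. There are
$X'\subseteq X$ of size $\omega_2$ and conditions $p_x\leq p$, for $x\in X'$, such
that $p_x\Vdash x\in\dot K$. It suffices to find $q\leq p$ and $y\in F$ with
$q\Vdash y\in\dot K$.

The forcing $\Sol(\bar B)$ has size $\omega_1$, so in this case we may assume that
all $p_x$ equal one condition $q$. By \eqref{eq:star}, some $y\in F$ lies in the
closure of $X'$, and then $q\Vdash y\in\dot K$.

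For $\MM$, we may assume that all $p_x$ have the same stem $\tau$, and that
\[
 O^{p_x}=\{o^x_1,\dots,o^x_k\},\qquad I^{p_x}=\{i^x_1,\dots,i^x_l\},
\]
where $k$ and $l$ do not depend on $x$, and the members of $O^p$ and $I^p$ are
listed first in a fixed order. Let $R$ be the closure in $(2^\omega)^{1+k+l}$ of
the set of tuples $(x,o^x_1,\dots,o^x_k,i^x_1,\dots,i^x_l)$, for $x\in X'$. By
compactness, the projection of $R$ to the first coordinate is closed. It
contains $X'$, so by \eqref{eq:star} there is
$(y,o_1,\dots,o_k,i_1,\dots,i_l)\in R$ with $y\in F$. Then
\[
 q=(\tau,\{o_1,\dots,o_k\},\{i_1,\dots,i_l\})
\]
is a condition, and $q\leq p$.

Suppose that some $r\leq q$ forces $\dot K\cap U=\emptyset$ for a basic
neighborhood $U$ of $y$. Choose $x\in X'\cap U$ such that each $o^x_j$ agrees with
$o_j$, and each $i^x_j$ with $i_j$, below $n^r$. By Lemma~\ref{lem:amalgam}, $r$
and $p_x$ are compatible, a contradiction. Thus $q\Vdash y\in\dot K$.
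\end{proof}

\begin{proposition}\label{prop:G}
\pG{} holds in $\mathbf V[G]$.
\end{proposition}

\begin{proof}
Given $X$ and $\theta$, choose an even $\alpha<\lambda$ with
$X,\theta\in\mathbf V[G_\alpha]$. Let $B$ be the generic $G_\delta$ set added at
stage $\alpha$, and let $F=X\setminus\theta^{-1}[B]$. By Lemma~\ref{lem:create},
$|X\setminus F|=\omega_2$. It remains to show that \eqref{eq:star} holds in
$\mathbf V[G_\delta]$ whenever $\alpha<\delta\leq\lambda$. We argue by induction
on $\delta$. Lemmas~\ref{lem:create} and~\ref{lem:preserve} cover the successor
steps.

Let $\delta$ be a limit, and let $K\in\mathbf V[G_\delta]$ be closed with
$|K\cap X|=\omega_2$. If $\delta$ has uncountable cofinality, then $K$ is coded in
an earlier model and the inductive hypothesis applies. Otherwise, work over
$\mathbf V[G_{\alpha+1}]$ and fix a name $\dot K$ for $K$. For
$\alpha<\gamma<\delta$, let $X_\gamma$ be the set of $x\in X$ forced into $\dot K$
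by some condition in $G_\gamma$. Then $X_\gamma\in\mathbf V[G_\gamma]$. Since
supports are finite, these sets increase to $K\cap X$. So some $X_\gamma$ has size
$\omega_2$. By the inductive hypothesis, some point of $F$ lies in the closure of
$X_\gamma$, and hence in $K$.
\end{proof}

\section{Reflection of countable separation}\label{sec:reflection}

In $\mathbf V$, let $\chi$ be a large regular cardinal. Let $M\prec H(\chi)$ have
size $\omega_1$, be closed under countable sequences, and contain the iteration
together with its bookkeeping. Such models exist by $\CH$, and
$\omega_1\subseteq M$. Put
\[
 \QQ_\alpha=\PP_\alpha\cap M\qquad\text{and}\qquad\QQ=\QQ_\lambda.
\]
If $p\in\QQ$, then $\dom p\subseteq M$ and $p\restr\alpha\in M$ for all $\alpha$.

For $\alpha\in M$, the order $\QQ_\alpha$ is a complete suborder of $\PP_\alpha$.
Indeed, compatibility is the same in both by elementarity. A maximal antichain
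of $\QQ_\alpha$ is therefore countable, so it belongs to $M$ and is maximal in
$\PP_\alpha$. Moreover, the nice $\PP_\alpha$-names for reals which belong to $M$
are exactly the nice $\QQ_\alpha$-names for reals. For absolute statements about
such names, forcing with $\QQ_\alpha$ and with $\PP_\alpha$ agree.

Completeness gives each single condition of $\PP$ a reduction to $\QQ$. We need
reductions which work for several conditions at once. Let $\Sigma$ be the
countable set of all stems of either kind. For $f:\lambda\to\Sigma$, let
\[
 \PP^f_\alpha=\{p\in\PP_\alpha:p(\beta)\text{ has stem }f(\beta)
 \text{ for all }\beta\in\dom p\}.
\]

\begin{lemma}\label{lem:reduction}
For every $f:\lambda\to\Sigma$, there is a map $p\mapsto p^*$ from
$\PP^f_\lambda$ to $\QQ$ such that:
\begin{enumerate}[label=(\alph*)]
\item if $p\leq r$ and $r\in\QQ$, then $p^*\leq r$;
\item if $r\in\QQ$ extends $p_1^*,\dots,p_k^*$, then $r,p_1,\dots,p_k$ have a
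common extension in $\PP$.
\end{enumerate}
\end{lemma}

\begin{proof}
By recursion on $\alpha\leq\lambda$, we define the map from $\PP^f_\alpha$ to
$\QQ_\alpha$ so that (a) and (b) hold for $\PP_\alpha$ and $\QQ_\alpha$. We also
maintain that $\dom p^*=\dom p\cap M$ and $p^*\restr\beta=(p\restr\beta)^*$. At
limit stages there is nothing to do, since supports are finite. We describe the
step from $\beta$ to $\beta+1$.

\medskip
\noindent\textbf{Case 1:} $\beta\notin M$. Then $\QQ_{\beta+1}=\QQ_\beta$, and we
put $p^*=(p\restr\beta)^*$. Clause (a) is immediate. For (b), take a common
extension in $\PP_\beta$ of $r,p_1\restr\beta,\dots,p_k\restr\beta$. Those
$p_j(\beta)$ which are defined all have stem $f(\beta)$, so we may append their
union at coordinate $\beta$.

\medskip
\noindent\textbf{Case 2:} $\beta\in M$. Let $\mathbb B$ be the Boolean completion
of $\PP_\beta$, computed in $\mathbf V$. We identify conditions with their images
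in $\mathbb B$. If $H$ is $\QQ_\beta$-generic over $\mathbf V$, then (b) at stage
$\beta$ shows that
\[
 H\cup\{p\in\PP^f_\beta:p^*\in H\}
\]
is centered in $\PP_\beta$. So, in $\mathbf V[H]$, this set is contained in an
ultrafilter $\U$ on $\mathbb B$. Fix a $\QQ_\beta$-name for such an ultrafilter.

For each nice $\PP_\beta$-name $\dot z$ for an element of $2^\omega$, choose a
nice $\QQ_\beta$-name $\dot z^*$ such that, for every generic $H$,
\[
 \dot z^*_H(m)=i\iff\val{\dot z(m)=i}\in\U.
\]
Then $\dot z^*\in M$. For every generic $H$ we have the following.
\begin{enumerate}[label=(\arabic*)]
\item If $\dot z\in M$, then $\dot z^*_H=\dot z_H$. This is because each value of
$\dot z$ is decided by a member of $H$, and $H\subseteq\U$.
\item $\val{\dot z\restr n=\dot z^*\restr n}\in\U$ for all $n$. Indeed, for
$t=\dot z^*_H\restr n$, both $\val{\dot z\restr n=t}$ and
$\val{\dot z^*\restr n=t}$ belong to $\U$.
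\item If $p\in\PP^f_\beta$ and $p^*\in H$, then $p\in\U$. So whatever $p$ forces
about finitely many values of names $\dot z$ is true of the corresponding
reals $\dot z^*_H$.
\end{enumerate}

Let $p\in\PP^f_{\beta+1}$ with $\beta\in\dom p$, and put
$p^*\restr\beta=(p\restr\beta)^*$. If $\beta$ is odd, let $p^*(\beta)=p(\beta)$.
If $\beta$ is even and $p(\beta)=(\tau,O,I)$, let
\[
 p^*(\beta)=\bigl(\tau,\{\dot z^*:\dot z\in O\},\{\dot z^*:\dot z\in I\}\bigr).
\]
By (3), $p^*\restr\beta$ forces that this is a condition in $\MM$. In both cases
$p^*\in M$, so $p^*\in\QQ_{\beta+1}$.

\smallskip
\emph{Verification of \textup{(a)}.} Let $p\leq r\in\QQ_{\beta+1}$. By induction,
$p^*\restr\beta\leq r\restr\beta$, so we may assume that $\beta\in\dom r$. Let $H$
be generic with $p^*\restr\beta\in H$. We check that $p^*(\beta)\leq r(\beta)$ in
$\mathbf V[H]$, using that $p\restr\beta\in\U$ forces $p(\beta)\leq r(\beta)$.

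The requirements which involve only the stems and the sets $w$ are unchanged.
The requirement on the new elements of the stem concerns finitely many values of
names in $M$, namely the $\dot B^\beta_\xi$ or the members of $O^{r(\beta)}$. It
holds in $\mathbf V[H]$ by (1) and (3). Finally, suppose that $\beta$ is even and
$\dot y\in O^{r(\beta)}$. The finite join of the values $\val{\dot y=\dot z}$, for
$\dot z\in O^{p(\beta)}$, belongs to $\U$. So one of these values belongs to $\U$,
and for that $\dot z$ we have $\dot y_H=\dot y^*_H=\dot z^*_H$. The same argument
applies to $I^{r(\beta)}$.

\smallskip
\emph{Verification of \textup{(b)}.} Let $r\in\QQ_{\beta+1}$ extend
$p_1^*,\dots,p_k^*$. If $\beta\notin\dom r$, then no $p_j$ has $\beta$ in its
domain and the inductive hypothesis applies. Assume that $\beta\in\dom r$. If
$\beta$ is odd, take a common extension of
$r\restr\beta,p_1\restr\beta,\dots,p_k\restr\beta$ and append $r(\beta)$.

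Suppose that $\beta$ is even, and let $n=n^{r(\beta)}$. Consider the finitely many
elements
\[
 r\restr\beta,\qquad p_j\restr\beta,\qquad
 \val{\dot z\restr n=\dot z^*\restr n}
\]
of $\mathbb B$, where $1\leq j\leq k$ and $\dot z$ ranges over the names
occurring in the $p_j(\beta)$. If $H$ is generic and $r\restr\beta\in H$, then all
of them belong to $\U$, by (2) and (3). So their meet is nonzero, and this is a
fact about $\mathbf V$. Hence there is a common extension $q\in\PP_\beta$ of
$r\restr\beta,p_1\restr\beta,\dots,p_k\restr\beta$ which forces
$\dot z\restr n=\dot z^*\restr n$ for all these $\dot z$.

For each $j$ with $\beta\in\dom p_j$, the condition $q$ forces that
$r(\beta)\leq p_j^*(\beta)$. It also forces that the reals in $p_j(\beta)$ agree
below $n$ with the corresponding reals in $p^*_j(\beta)$. By
Lemma~\ref{lem:amalgam}, applied once for each such $j$, appending
\[
 \Bigl(\tau^{r(\beta)},\ O^{r(\beta)}\cup\bigcup_jO^{p_j(\beta)},\
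 I^{r(\beta)}\cup\bigcup_jI^{p_j(\beta)}\Bigr)
\]
to $q$ gives a common extension of $r,p_1,\dots,p_k$.
\end{proof}

We can now prove the reflection theorem.

\begin{proposition}\label{prop:R}
\pR{} holds in $\mathbf V[G]$.
\end{proposition}

\begin{proof}
In $\mathbf V[G]$, let $X\subseteq\Pow(\omega)^\omega$ be such that all its
subsets of size at most $\omega_1$ are countably separated. Choose $M$ as above
containing a name for $X$, and let $H=G\cap\QQ$. Then $H$ is $\QQ$-generic over
$\mathbf V$, and $M[G]\prec H(\chi)^{\mathbf V[G]}$. The reals of $M[G]$ are those
with a nice name in $M$, so they are exactly the reals of $\mathbf V[H]$.

Let $X_0=X\cap M[G]$. As $|X_0|\leq\omega_1$, there are sets
$D_k\in\mathbf V[G]$ $(k\in\omega)$ witnessing that $X_0$ is countably separated.
It suffices to find such a sequence in $\mathbf V[H]$. That sequence belongs to
$M[G]$, so by elementarity it witnesses that $X$ is countably separated.

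Work in $\mathbf V$. Fix $\PP$-names $\dot D_k$ for the $D_k$, and let
$\mathcal N$ be the set of nice names in $M$ for elements of
$\Pow(\omega)^\omega$. For $\dot u,\dot v\in\mathcal N$ and $k,n\in\omega$, let
$\varphi(\dot u,\dot v,k,n)$ be the statement
\[
 \dot u(n)\subseteq\dot D_k\quad\text{and}\quad\dot v(n)\cap\dot D_k=\emptyset.
\]
For each $r\in\QQ$ which has an extension in $\PP$ forcing this statement, choose
one such extension. Let $E(\dot u,\dot v,k,n)$ be the set of chosen conditions.

Altogether we have chosen at most $\omega_1$ conditions, and their domains lie in
a set of size at most $\omega_1$. The product of $\omega_1$ countable discrete
spaces is separable. So there are functions $f_j:\lambda\to\Sigma$
$(j\in\omega)$ such that each chosen condition $p$ belongs to
$\PP^{f_j}_\lambda$ for some $j=j(p)$. Let $p^*$ be its image under the map given
by Lemma~\ref{lem:reduction} for $f_{j(p)}$. In $\mathbf V[H]$, define
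\[
 D_{k,n,j}=\bigcup\bigl\{\dot u_H(n):\dot u\in\mathcal N,\
 \exists\dot v\in\mathcal N\ \exists p\in E(\dot u,\dot v,k,n)\
 \bigl(j(p)=j\text{ and }p^*\in H\bigr)\bigr\}.
\]
We show that these sets witness that $X_0$ is countably separated.

Let $u,v\in X_0$ be distinct, with names $\dot u,\dot v\in\mathcal N$. Choose $k$
and $n$ such that $u(n)\subseteq D_k$ and $v(n)\cap D_k=\emptyset$. Then every
member of $H$ has an extension in $\PP$ forcing $\varphi(\dot u,\dot v,k,n)$. By
Lemma~\ref{lem:reduction}(a), the conditions of $\QQ$ which either have no such
extension or are of the form $p^*$ with $p\in E(\dot u,\dot v,k,n)$ are dense in
$\QQ$. Hence $p^*\in H$ for some $p\in E(\dot u,\dot v,k,n)$. Put $j=j(p)$. Then
$u(n)\subseteq D_{k,n,j}$.

Suppose that $m\in v(n)\cap D_{k,n,j}$. Then there are
$\dot u_1,\dot v_1\in\mathcal N$ and $p_1\in E(\dot u_1,\dot v_1,k,n)$ such that
$j(p_1)=j$, $p_1^*\in H$ and $m\in(\dot u_1)_H(n)$. Choose $r\in H$ which extends
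$p^*$ and $p_1^*$ and forces $m\in\dot v(n)\cap\dot u_1(n)$. By
Lemma~\ref{lem:reduction}(b), $r$, $p$ and $p_1$ have a common extension. It forces
$m\notin\dot D_k$ because it extends $p$, and $m\in\dot D_k$ because it extends
$p_1$. This contradiction shows that $D_{k,n,j}$ separates $u$ from $v$.
\end{proof}

\begin{theoremproof}{thm:main}
In $\mathbf V[G]$ we have $\mathfrak c=\lambda$, and \pW, \pG{} and \pR{} hold by
Propositions~\ref{prop:W}, \ref{prop:G} and~\ref{prop:R}.
Lemma~\ref{lem:cardinals} gives $\mathfrak p=\mathfrak b=\omega_2$. Statements (1)
and (2) follow from Propositions~\ref{prop:extent} and~\ref{prop:moore}. For the
last assertion, apply them to the separable Moore space $\Psi(\A)$ and its closed
discrete subset $\A$.
\end{theoremproof}

\section{An almost-normal family which is not normal under
$\mathfrak d=\omega_1$}\label{sec:d}

We finish by showing that the conclusion of Theorem~\ref{thm:main} requires
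$\mathfrak d>\omega_1$. The example lives on $\omega\times\omega$.

\begin{theoremproof}{thm:d}
Using $\mathfrak d=\omega_1$, choose a dominating sequence
$(f_\xi)_{\xi<\omega_1}$ of strictly increasing functions such that $f_\xi(n)>n$
for all $n$, and $f_\xi\circ f_\xi\leq^*f_\eta$ whenever $\xi<\eta$. Put
\[
 a_\xi=\{(n,k):f_\xi(n)\leq k<f_\xi(f_\xi(n))\}
 \qquad\text{and}\qquad
 L_\delta=\{(n,k):k<f_\delta(n)\}.
\]
Each $a_\xi$ meets every column in a nonempty finite set. Moreover,
$a_\xi\subseteq^*L_\delta$ if $\xi<\delta$, and $a_\xi\cap L_\delta$ is finite if
$\xi\geq\delta$. Hence $\A=\{a_\xi:\xi<\omega_1\}$ is almost disjoint.

Every countable $\B\subseteq\A$ can be separated from $\A\setminus\B$. Indeed,
choose $\delta$ with $\B\subseteq\{a_\xi:\xi<\delta\}$, and a set $D$ separating
$\B$ from the countable family $\{a_\xi:\xi<\delta\}\setminus\B$. Then
$D\cap L_\delta$ separates $\B$ from $\A\setminus\B$.

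We claim that $\A_C$ is countable or co-countable for every
$C\subseteq\omega\times\omega$. Let $C_n=\{k:(n,k)\in C\}$, and let $N$ be the set
of $n$ for which $C_n$ is infinite. If $N$ is finite, then for some $\delta$ the
set $C\setminus L_\delta$ is contained in finitely many columns. So $a_\xi\cap C$
is finite for all $\xi\geq\delta$.

Suppose that $N$ is infinite. Choose $g\in\omega^\omega$ such that $C_n$ meets
$[k,g(k))$ whenever $n\in N$ and $n\leq k$, and choose $\delta$ with
$g\leq^*f_\delta$. Let $\xi\geq\delta$. Taking $k=f_\xi(n)$, we see that $C_n$
meets $[f_\xi(n),f_\xi(f_\xi(n)))$ for all sufficiently large $n\in N$. So
$a_\xi\cap C$ is infinite. This proves the claim.

It follows that $\A_C$ can always be separated from $\A\setminus\A_C$, and $\A$
is almost-normal by Proposition~\ref{prop:criterion}. If a set $D$ separates $\B$
from $\A\setminus\B$, then $\B=\A_D$. By the claim, no uncountable and
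co-uncountable $\B$ can be separated from its complement. Thus $\A$ is not
normal.
\end{theoremproof}

Combining Theorems~\ref{thm:main} and~\ref{thm:d}, we obtain the answer to the
problem of Garc\'ia-Balan and Szeptycki.

\begin{corollary}
If $\ZFC$ is consistent, then each of the following statements is independent of
$\ZFC$.
\begin{enumerate}[label=(\roman*)]
\item Every almost-normal almost disjoint family is normal.
\item Every almost-normal separable Moore space is normal.
\item There is no almost-normal almost disjoint family of cardinality
$\mathfrak c$.
\end{enumerate}
\end{corollary}

\begin{proof}
All three hold in the model of Theorem~\ref{thm:main}. Under $\CH$, the family
constructed for Theorem~\ref{thm:d} refutes all three.
\end{proof}

Our method needs $\mathfrak c>\omega_2$ and produces uncountable normal families.
We do not know whether (i) is consistent with $\mathfrak c=\omega_2$, or whether
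it is consistent that every almost-normal almost disjoint family is countable.

\end{document}
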